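\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\newenvironment{subsec}[1]
 {\par\bigskip\refstepcounter{equation}\noindent{\bf\theequation. #1.} }
 {\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R^n}}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{center}
{\bf\large Quasiconformal maps with identity boundary values:\\
a proof without spherical symmetrization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Abstract: The displacement bound of Manojlovi\'c and Vuorinen for
quasiconformal maps of the unit ball of $\R^n$ with identity boundary values
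is proved with finitely many reflections in place of the spherical
symmetrization theorem. One further reflection halves the bound.

\section{Introduction}

Let $n\ge2$, $K\ge1$ and $\Rb=\R^n\cup\{\infty\}$. For a domain
$G\subset\R^n$ put
$$
Id_K(\partial G)=\{f:\Rb\to\Rb \ \ K\mbox{-quasiconformal}:\
f(x)=x\mbox{ for all }x\notin G\}.
$$
Quasiconformality is understood in the sense of \cite{v}. We write $B^n$ for
the unit ball and $\rho_{B^n}$ for its hyperbolic metric, with density
$2/(1-|x|^2)$. The following question goes back to Teichm\"uller.

\begin{problem}
How far can a map in $Id_K(\partial G)$ move a point of $G$?
\end{problem}

For the disk the exact answer is known from the work of Teichm\"uller \cite{t}
and Krzy\.z \cite{k}. Let $\mu(r)$ be the modulus of the plane ring
$B^2\setminus[0,re_1]$.

\begin{theorem}[\cite{k}]\label{krzyz}
For $K>1$, $f\in Id_K(\partial B^2)$ and $x\in B^2$,
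$$
\tanh\frac{\rho_{B^2}(f(x),x)}2\le
\mu^{-1}\left(\log\frac{\sqrt K+1}{\sqrt K-1}\right),
$$
and the bound is sharp.
\end{theorem}

Anderson and Vamanamurthy \cite{av} obtained a version for $n\ge3$, in terms of
the linear dilatation, for maps with a certain symmetry. Manojlovi\'c and
Vuorinen then treated arbitrary maps. Their main result, which we reprove
here, involves the distortion function $\varphi_{K,n}$ recalled in
(\ref{phi}).

\begin{theorem}[{\cite[Theorem 1.9]{mv}}]\label{main}
Let $a=\varphi_{1/K,n}(1/\sqrt2)^2$. Every $f\in Id_K(\partial B^n)$ satisfies
$$
\rho_{B^n}(f(x),x)\le\log\frac{1-a}{a},\qquad x\in B^n.
$$
\end{theorem}

The proof in \cite{mv} compares two Teichm\"uller rings. Vuorinen and Zhang
\cite[Theorem 1.2]{vz} used Gr\"otzsch rings instead and obtained the same
inequality with $\varphi_{1/K,n}(1/2)$ in place of $a$, an improvement when
$n=2$. In both proofs the real work is done by a quoted theorem: spherical
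symmetrization does not increase conformal capacity. In space this result goes
back to Gehring \cite{g}. Its usual proofs rely either on the isoperimetric
inequality on spheres or on the convergence of an infinite sequence of simpler
rearrangements; see \cite{g,s,bs}.

Our aim is to remove that theorem from the argument. We keep the comparison of
rings from \cite{mv}, but we symmetrize nothing. By compactness, the
information needed about a test function is carried by finitely many rays. One
reflection merges two of these rays without changing the energy, and an
induction on the number of rays finishes the job. This is Lemma \ref{fold}.
Apart from elementary properties of Sobolev functions and M\"obius maps, the
proof of Theorem \ref{main} uses only the change of variables inequality
(\ref{qc}) and the standard facts in \ref{key} that identify the constant.

The reflection step is polarization, which was introduced by Wolontis \cite{w}
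and developed by Dubinin \cite{d}. The closest precedents for our use of it are
the reflection arguments for plane extremal distance in \cite{w} and
{\O}ksendal's proof of Beurling's projection theorem \cite{o}. The conclusion
of Lemma \ref{fold} is the classical extremal property of the Teichm\"uller
ring \cite[Theorem 8.44]{avv}. Only the short finite proof is offered as a
contribution.

A few more lines give a stronger result, which we have not seen stated before.

\begin{theorem}\label{half}
Under the hypotheses of Theorem \ref{main},
$$
\rho_{B^n}(f(x),x)\le\frac12\log\frac{1-a}{a},\qquad x\in B^n.
$$
\end{theorem}

\begin{corollary}\label{cor}
For all $n\ge2$, $K\ge1$, $f\in Id_K(\partial B^n)$ and $x\in B^n$,
$$
|f(x)-x|\le\frac52(K-1).
$$
If $n=2$, the constant $5/2$ can be replaced by $1.1$.
\end{corollary}

The corresponding constants in \cite[Theorem 1.10]{mv} are $9/2$, for
$K\le17$, and $2.19$.

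\section{Preliminary results}

\begin{subsec}{Energy and capacity}
Let $\D$ be the class of continuous functions $u:\Rb\to\R$ that belong to
$W^{1,n}_{\rm loc}(\R^n)$ and have finite energy
$$
I(u)=\int_{\R^n}|\nabla u|^n\,dx .
$$
If $g:\Rb\to\Rb$ is $K$-quasiconformal and fixes $\infty$, then
$|g'|^n\le K|J_g|$ almost everywhere. The chain rule and a change of variables
\cite[Chapter 14]{hkm} give
\begin{equation}\label{qc}
u\circ g\in\D\quad\mbox{and}\quad I(u\circ g)\le K\,I(u)
\qquad\mbox{for }u\in\D .
\end{equation}

For disjoint compact sets $E,F\subset\Rb$, call $u\in\D$ \emph{admissible} for
$(E,F)$ if $u<0$ on $E$ and $u>1$ on $F$. The conformal capacity
${\rm cap}(E,F)$ is the infimum of $I(u)$ over such $u$. The customary
conditions $u=0$ on $E$ and $u=1$ on $F$ give the same infimum: truncate $u$ in
one direction, and pass to $(1+2\varepsilon)u-\varepsilon$ in the other.
\end{subsec}

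\begin{subsec}{The special functions}\label{key}
The Gr\"otzsch and Teichm\"uller capacities are
$$
\gamma_n(s)={\rm cap}(\overline{B^n},[se_1,\infty]),\qquad
\tau_n(t)={\rm cap}([-e_1,0],[te_1,\infty]),
$$
for $s>1$ and $t>0$. Both are decreasing homeomorphisms onto $(0,\infty)$, and
reflection in the unit sphere shows that $\gamma_n(s)=2^{n-1}\tau_n(s^2-1)$;
see \cite[Sections 5 and 7]{vu}. For $K>0$ one defines
\begin{equation}\label{phi}
\varphi_{K,n}(r)=\frac1{\gamma_n^{-1}(K\gamma_n(1/r))},\qquad 0<r<1.
\end{equation}
Thus the number $a$ in Theorem \ref{main} is determined by
$\gamma_n(1/\sqrt a)=\gamma_n(\sqrt2)/K$, that is, by
\begin{equation}\label{a}
\tau_n\left(\frac{1-a}a\right)=\frac{\tau_n(1)}K .
\end{equation}
\end{subsec}

In the next lemma we use the convention $\infty\cdot p=\infty$ for a unit
vector $p$, so that $s\mapsto u(sp)$ is continuous on $[0,\infty]$ for
$u\in\D$.

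\begin{lemma}\label{fold}
Let $t>0$ and $u\in\D$. Suppose that $u<0$ on a connected set containing $0$
and $-e_1$, and that $u>1$ on a connected set containing $te_1$ and $\infty$.
Then $I(u)\ge\tau_n(t)$.
\end{lemma}

\begin{proof}
By connectedness, the relatively open sets $\{s\in[t,\infty]:u(sp)>1\}$,
$|p|=1$, cover $[t,\infty]$. Likewise the sets $\{s\in[0,1]:u(sq)<0\}$,
$|q|=1$, cover $[0,1]$. By compactness there are finite sets of unit vectors
$P\ni e_1$ and $Q\ni-e_1$ such that
\begin{equation}\label{rays}
\max_{p\in P}u(sp)>1\ \mbox{ for }s\in[t,\infty],\qquad
\min_{q\in Q}u(sq)<0\ \mbox{ for }s\in[0,1].
\end{equation}
We show by induction on $\#P+\#Q$ that every $u\in\D$ with this property has
$I(u)\ge\tau_n(t)$. If $P=\{e_1\}$ and $Q=\{-e_1\}$, this is the definition of
$\tau_n(t)$.

Otherwise choose $\theta\ne e_1$ with $\theta\in P$ or $-\theta\in Q$. Let
$\sigma$ be the linear reflection that exchanges $e_1$ and $\theta$, and let
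$H=\{x:x\cdot(e_1-\theta)\ge0\}$ be the side of its mirror that contains $e_1$.
Put $v(\infty)=u(\infty)$ and
$$
v=\max\{u,u\circ\sigma\}\ \mbox{ on }H,\qquad
v=\min\{u,u\circ\sigma\}\ \mbox{ on }-H .
$$
Both formulas give $u$ on $\partial H$, so $v$ is continuous on $\Rb$ and lies
in $W^{1,n}_{\rm loc}(\R^n)$. On $H$, the functions $v$ and $v\circ\sigma$ are
the maximum and the minimum of $u$ and $u\circ\sigma$. Hence
$$
|\nabla v|^n+|\nabla(v\circ\sigma)|^n=|\nabla u|^n+|\nabla(u\circ\sigma)|^n
\quad\mbox{a.e. in }H,
$$
and integration over $H$ gives $I(v)=I(u)$.

Replace each $p\in P$ by the vector $p^+\in\{p,\sigma p\}$ that lies in $H$,
and each $q\in Q$ by the vector $q^-\in\{q,\sigma q\}$ that lies in $-H$. Then
$v(sp^+)\ge u(sp)$ and $v(sq^-)\le u(sq)$ for all $s\in[0,\infty]$, so $v$
satisfies (\ref{rays}) with the new sets. These still contain $e_1$ and $-e_1$,
respectively. Neither set has grown, and at least one has shrunk, because
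$\theta^+=e_1^+=e_1$ and $(-\theta)^-=(-e_1)^-=-e_1$. By the induction
hypothesis, $I(u)=I(v)\ge\tau_n(t)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first deduce a special case of a known distortion bound
(cf.\ \cite[Chapter 14]{avv}).

\begin{lemma}\label{four}
Let $g:\Rb\to\Rb$ be $K$-quasiconformal, fix $-e_1$, $0$ and $\infty$, and send
$e_1$ to $te_1$, where $t>0$. Then $t\le(1-a)/a$.
\end{lemma}

\begin{proof}
Let $u$ be admissible for $([-e_1,0],[te_1,\infty])$. Then $u\circ g<0$ on the
arc $g^{-1}[-e_1,0]$, which joins $-e_1$ to $0$, and $u\circ g>1$ on the arc
$g^{-1}[te_1,\infty]$, which joins $e_1$ to $\infty$. By Lemma \ref{fold} and
(\ref{qc}),
$$
\tau_n(1)\le I(u\circ g)\le K\,I(u).
$$
Taking the infimum over $u$ gives $\tau_n(t)\ge\tau_n(1)/K$. The claim follows
from (\ref{a}), since $\tau_n$ is strictly decreasing.
\end{proof}

\begin{subsec}{Proof of Theorem \ref{main}}\label{pf}
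Let $t=\exp\rho_{B^n}(f(x),x)$ and $\Hn=\{y\in\R^n:y_1>0\}$. In the half-space
model the points $e_1$ and $te_1$ are at hyperbolic distance $\log t$. So there
is a M\"obius map $T$ with
$$
T(B^n)=\Hn,\qquad T(x)=e_1,\qquad T(f(x))=te_1 .
$$
The map $g=T\circ f\circ T^{-1}$ is $K$-quasiconformal and sends $e_1$ to
$te_1$. It fixes every point outside $\Hn$, in particular $-e_1$, $0$ and
$\infty$. Lemma \ref{four} gives $t\le(1-a)/a$. \hfill$\square$
\end{subsec}

\begin{subsec}{Proof of Theorem \ref{half}}
Let $g$ and $t$ be as in \ref{pf}. We place a second copy of $g$ in the
half-space that $g$ leaves fixed. The M\"obius involution $\iota(y)=-y/|y|^2$
exchanges $\Hn$ and $-\Hn$. Hence $\tilde g=\iota\circ g\circ\iota$ is
$K$-quasiconformal, fixes every point outside $-\Hn$, and sends $-e_1$ to
$-e_1/t$. Put
$$
h(y)=t\,g(\tilde g(y)).
$$
This map is quasiconformal, being a composition of such maps. It equals $tg$ on
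$\Hn$ and $t\tilde g$ on $-\Hn$, so its inner and outer dilatations are at most
$K$ almost everywhere. By the analytic characterization of quasiconformality
\cite[Theorem 34.6]{v}, $h$ is $K$-quasiconformal. It fixes $-e_1$, $0$ and
$\infty$, and $h(e_1)=t^2e_1$. Lemma \ref{four} gives $t^2\le(1-a)/a$.
\hfill$\square$
\end{subsec}

\begin{subsec}{Proof of Corollary \ref{cor}}
The hyperbolic density is at least $2$, so Theorem \ref{half} gives
\begin{equation}\label{eucl}
|f(x)-x|\le\frac12\rho_{B^n}(f(x),x)\le\frac14\log\frac{1-a}a .
\end{equation}
By \cite[7.47, 7.50]{vu}, $\varphi_{1/K,n}(r)\ge2^{1-K}K^{-K}r^K$ for $K\ge1$
and $0<r<1$. With $w=8^{K-1}K^{2K}$ this yields $(1-a)/a\le2w-1\le w^2$. Since
$2K\log K\le K^2-1$, we obtain
$$
|f(x)-x|\le\frac12\log w\le\frac{\log8+K+1}2\,(K-1).
$$
For $K\le9/5$ the right side is at most $\frac52(K-1)$. For $K>9/5$ we simply
have $|f(x)-x|<2<\frac52(K-1)$.

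When $n=2$, the number $(1-a)/a$ is the classical distortion constant
$\lambda(K)$. By \cite[Chapter 10]{avv},
\begin{equation}\label{lambda}
\log\lambda(K)\le b(K-1),\qquad
b=\frac4\pi\,\mathcal K(1/\sqrt2)^2=4.3768\ldots,
\end{equation}
where $\mathcal K$ is the complete elliptic integral of the first kind. Now use
(\ref{eucl}) and $b/4<1.1$. \hfill$\square$
\end{subsec}

\begin{subsec}{Remark}
The factor $1/2$ in Theorem \ref{half} is close to the best possible in the
plane. Since $\mu(r)-\log(4/r)\to0$ as $r\to0$, Theorem \ref{krzyz} shows that
the largest hyperbolic displacement in $Id_K(\partial B^2)$ is asymptotic to
$2(K-1)$ as $K\to1$. In view of (\ref{lambda}), for $n=2$ the factor $1/2$
cannot be replaced by any constant smaller than $2/b=0.456\ldots$
\end{subsec}

\end{document}
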